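\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\tikzset{
  vx/.style={circle,draw,thick,minimum size=8.5mm,inner sep=0pt,font=\small},
  forced/.style={-{Stealth[length=2.5mm]},double,thick},
  lone/.style={-{Stealth[length=2mm]}},
  lb/.style={font=\scriptsize}
}

\title{A Short PSPACE-Completeness Proof for the\\ Canadian Traveller Problem in Temporal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the locally informed Canadian Traveller Problem in temporal graphs. A traveller has to go from $s$ to $t$ along edges that depart at prescribed times. An adversary may block $k$ edges, and must disclose the status of an edge as soon as the traveller stands at one of its ends.

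Bellitto, Cohen, Escoffier, Nguyen and Rabie proved that deciding the winner is PSPACE-complete, in directed and in undirected graphs, even if every edge has length $1$ and exists at a single time step. We give a simpler proof of this theorem. In our reduction, the edges that can be cut form edge-disjoint paths to $t$, and each direction of the proof consists in counting how many of these paths the adversary cuts.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

A passenger crosses a railway network on a day when at most $k$ trains are cancelled. At each station, a board lists the cancellations that affect this station for the whole day. Can the passenger be sure to arrive? A detour may help even if it brings only bad news, since every cancellation seen is one fewer to fear elsewhere. Coming back to a station, on the other hand, teaches nothing.

These two remarks suffice to explain why the question is PSPACE-hard. We build a network in which the passenger succeeds exactly when they can make the cancellations run out. Whether they can do so depends on whether their last stop before the destination is a station they have already seen.

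\subsection{Related Work}\label{sec:related}

The Canadian Traveller Problem (CTP) goes back to Papadimitriou and Yannakakis~\cite{PY}, who proved that it is PSPACE-complete to decide whether a given competitive ratio can be achieved. Bar-Noy and Schieber~\cite{BS} considered a bound on the number of blocked edges. Fried, Shimony, Benbassat and Wenner~\cite{FSBW} established PSPACE-completeness for the stochastic version.

Bellitto, Cohen, Escoffier, Nguyen and Rabie~\cite{BCENR} brought the problem to temporal graphs. They solved it in polynomial time when a blocked edge is disclosed only at its departure time, and proved that the \emph{locally informed} version described above is PSPACE-complete. Their proof is the only one we know of. We keep its outline, a chain of variable gadgets followed by clause vertices that lead back to the literals. Visiting the clauses one after another, until the adversary interrupts the walk, comes from their NP-hardness proofs for constant $k$.

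Similar games have been studied with delays in place of blocked edges. F\"uchsle, Molter, Niedermeier and Renken~\cite{FMNR} proved PSPACE-completeness for a game in which no vertex may be visited twice. Depian, Kern, R\"oder, Terziadis and Wallinger~\cite{DKRTW} did so for a game in which delays are announced when the traveller arrives at a vertex. Two ideas that we use appear in~\cite{DKRTW}. First, escape routes to the target oblige the adversary to spend their budget. Second, a universal variable is encoded by two unequal branches, of which the adversary can close only the one that costs them one more unit. That reduction uses $\Theta(nm)$ vertices for $n$ variables and $m$ clauses, and a separate gadget to test the budget.

Finally, ending the game by asking whether a literal has already been visited is the classical device from the hardness proof for Geography, see Schaefer~\cite{Schaefer} and Lichtenstein and Sipser~\cite{LS}.

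\section{Definitions and Contributions}

\subsection{Preliminaries}

We use the model and the terminology of~\cite{BCENR}.

\begin{definition}[Temporal graph]
A \emph{temporal graph} $G=(V,E)$ has a finite vertex set $V$ and a finite multiset $E$ of \emph{edges} $(u,v,\tau,d)$, with \emph{time} $\tau\in\mathbb N$ and integer \emph{length} $d\geq 1$. Someone who is at $u$ at time $\tau$ or earlier can take this edge, and then arrives at $v$ at time $\tau+d$. If $G$ is undirected, the edge can equally be taken from $v$ to $u$. We write $(u,v,\tau)$ when $d=1$, and $(u,v)$ when the time is clear.
\end{definition}

\subsection{Temporal CTP}

\begin{definition}[Li-TCTP]
The \emph{locally informed game} on $(G,s,t,k)$ opposes \emph{Traveller}, who starts at $s$ at time $0$, and \emph{Blocker}. Each round has two steps.
\begin{itemize}
\item If Traveller is at their current vertex for the first time, Blocker declares each incident edge that has no status yet to be \emph{blocked} or \emph{open}. Declarations are final. At most $k$ edges may be blocked during the game, parallel copies being counted separately.
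\item Traveller takes an open edge from the current vertex whose time has not passed.
\end{itemize}
Traveller wins on reaching $t$, and loses if stuck elsewhere. The problem \emph{Li-TCTP} is to decide, given $(G,s,t,k)$, whether Traveller has a winning strategy.
\end{definition}

In a directed graph, ``incident'' may be understood to include or to exclude the entering edges. Our proof is valid under both conventions. As in~\cite{BCENR}, a \emph{forced edge} is a bundle of $k+1$ identical copies of an edge, one of which is necessarily open. A \emph{single edge} has one copy.

As an example, let $k=1$, take single edges $(s,y,0)$, $(y,t,1)$, $(x,t,2)$, and forced edges $(s,x,0)$, $(y,x,1)$. If Traveller goes straight to $x$ while nothing is blocked, Blocker blocks $(x,t)$ and wins. Traveller should instead follow the path $s\to y\to t$ until Blocker cuts it. The budget is then spent, and Traveller wins through $x$. Observe that Blocker has to cut this path but chooses where. All of Blocker's choices in our reduction are of this kind.

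\subsection{Contributions}

In Section~\ref{sec:linf}, we reprove the PSPACE-completeness theorem of~\cite{BCENR} with all its restrictions on the instances. The only result we rely on is the PSPACE-completeness of quantified satisfiability.

In~\cite{BCENR}, the truth assignment is stored in edges that Blocker has declared \emph{open}. Blocker must then be kept from blocking too many or too few edges along the way. This takes three families of auxiliary vertices, a cycle in each universal gadget, edge multiplicities that track the remaining budget, and a case analysis of Blocker's deviations.

We store the assignment in edges that Blocker has \emph{blocked}. Each literal has one edge to $t$, which Blocker must block when the literal is first visited. This one edge uses up budget, records the assignment, and decides the game at the end. No gadget is needed to test the budget, every edge is single or forced, and one count in each direction replaces the analysis of deviations.

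\section{Locally Informed Temporal CTP}\label{sec:linf}

\begin{theorem}[Bellitto et al.~\cite{BCENR}]\label{th:main}
Li-TCTP is PSPACE-complete, for directed as well as for undirected temporal graphs. This remains true when all edges have length $1$ and any two adjacent vertices are joined at only one time step.
\end{theorem}

\begin{proof}
Time increases with each move, so no edge is taken twice and Traveller moves at most $|E|$ times. A position consists of the current vertex and time, the visited vertices and the declarations made. A depth-first evaluation of the game tree therefore uses polynomial space.

For hardness, we reduce from the following PSPACE-complete problem~\cite{SM}.

\begin{definition}[Quantified Sat]
\textbf{Given} a formula $F=Q_1x_1\cdots Q_nx_n\,(C_1\wedge\dots\wedge C_m)$, where $n,m\geq1$, each $Q_i$ is $\exists$ or $\forall$, and each clause $C_j$ is a set of literals, read as their disjunction. \textbf{Question:} is $F$ true?
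\end{definition}

We view $F$ as a game between two players $\exists$ and $\forall$. For $i=1,\dots,n$, player $Q_i$ picks the literal $\ell_i\in\{x_i,\overline{x_i}\}$ that is to be \emph{false}. A clause is \emph{falsified} if it is contained in $\{\ell_1,\dots,\ell_n\}$. If $F$ is true, $\exists$ has a strategy ensuring that no clause is falsified. Otherwise, $\forall$ has a strategy ensuring that some clause is.

\medskip\noindent\textbf{Construction.}
Let $U=\{i: Q_i=\forall\}$, let $L=3n+m+4$, and set
\[
k=n+|U|+1 .
\]
The vertices of $G$ are $s=v_1,v_2,\dots,v_{n+1}$, the $2n$ literals, a vertex $y_i$ for each $i\in U$, the clause vertices $c_1,\dots,c_m$, and $t$, which we also call $c_{m+1}$. All edges have length $1$ (see Figures~\ref{fig:var} and~\ref{fig:clause}).

The \emph{single} edges form edge-disjoint paths to $t$, which we call \emph{escapes}:
\begin{itemize}
\item the escape of a literal $\ell$ is the edge $(\ell,t,L+1)$;
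\item for $i\in U$, the escape of $v_i$ consists of $(v_i,y_i,3i)$ and $(y_i,t,3i+1)$;
\item the escape of $c_1$ consists of $(c_j,c_{j+1},3n+3+j)$ for $1\leq j\leq m$.
\end{itemize}
An escape is \emph{cut} if one of its edges is blocked. The \emph{forced} edges are:
\begin{itemize}
\item $(v_i,\overline{x_i},3i)$, $(\overline{x_i},v_{i+1},3i+2)$ and $(x_i,v_{i+1},3i+2)$ for $1\leq i\leq n$;
\item $(v_i,x_i,3i)$ if $Q_i=\exists$, and $(y_i,x_i,3i+1)$ if $Q_i=\forall$;
\item $(v_{n+1},c_1,3n+3)$, and $(c_j,\ell,L)$ for $1\le j\le m$ and $\ell\in C_j$.
\end{itemize}
In the directed case, each edge is oriented as written. The construction takes polynomial time, and no pair of vertices receives two different times.

\begin{figure}[t]
\centering
\begin{tikzpicture}
\begin{scope}
  \node[vx] (v) at (0,0) {$v_i$};
  \node[vx] (x) at (2,1) {$x_i$};
  \node[vx] (nx) at (2,-1) {$\overline{x_i}$};
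  \node[vx] (w) at (4,0) {$v_{i+1}$};
  \node[vx] (ta) at (2,2.6) {$t$};
  \node[vx] (tb) at (2,-2.6) {$t$};
  \draw[forced] (v) -- node[lb,sloped,above]{$3i$} (x);
  \draw[forced] (v) -- node[lb,sloped,below]{$3i$} (nx);
  \draw[forced] (x) -- node[lb,sloped,above]{$3i+2$} (w);
  \draw[forced] (nx) -- node[lb,sloped,below]{$3i+2$} (w);
  \draw[lone] (x) -- node[lb,right]{$L+1$} (ta);
  \draw[lone] (nx) -- node[lb,right]{$L+1$} (tb);
\end{scope}
\begin{scope}[xshift=6.3cm]
  \node[vx] (v2) at (0,0) {$v_i$};
  \node[vx] (y2) at (1.7,1) {$y_i$};
  \node[vx] (x2) at (3.9,1) {$x_i$};
  \node[vx] (nx2) at (2.9,-1) {$\overline{x_i}$};
  \node[vx] (w2) at (5.9,0) {$v_{i+1}$};
  \node[vx] (tc) at (2.8,2.6) {$t$};
  \node[vx] (td) at (2.9,-2.6) {$t$};
  \draw[lone] (v2) -- node[lb,sloped,above]{$3i$} (y2);
  \draw[lone] (y2) -- node[lb,left]{$3i+1$} (tc);
  \draw[forced] (y2) -- node[lb,below]{$3i+1$} (x2);
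  \draw[forced] (v2) -- node[lb,sloped,below]{$3i$} (nx2);
  \draw[forced] (x2) -- node[lb,sloped,above]{$3i+2$} (w2);
  \draw[forced] (nx2) -- node[lb,sloped,below]{$3i+2$} (w2);
  \draw[lone] (x2) -- node[lb,right]{$L+1$} (tc);
  \draw[lone] (nx2) -- node[lb,right]{$L+1$} (td);
\end{scope}
\end{tikzpicture}
\caption{The gadgets of an existential variable (left) and of a universal variable (right). Double lines are forced edges, thin lines are single edges, and labels are times. All circles marked $t$ are the same vertex.}
\label{fig:var}
\end{figure}

\begin{figure}[t]
\centering
\begin{tikzpicture}
  \node[vx] (v) at (0,0) {$v_{n+1}$};
  \node[vx] (c1) at (2.3,0) {$c_1$};
  \node[vx] (c2) at (4.6,0) {$c_2$};
  \node (dd) at (6.7,0) {$\cdots$};
  \node[vx] (cm) at (8.4,0) {$c_m$};
  \node[vx] (t) at (10.7,0) {$t$};
  \node[vx] (a) at (2.3,-1.7) {$x_1$};
  \node[vx] (b) at (4.6,-1.7) {$\overline{x_2}$};
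  \node[vx] (c) at (6.9,-1.7) {$x_3$};
  \node[vx] (tt) at (4.6,-3.4) {$t$};
  \draw[forced] (v) -- node[lb,above]{$3n+3$} (c1);
  \draw[lone] (c1) -- node[lb,above]{$3n+4$} (c2);
  \draw[lone] (c2) -- node[lb,above]{$3n+5$} (dd);
  \draw[lone] (dd) -- (cm);
  \draw[lone] (cm) -- node[lb,above]{$L-1$} (t);
  \draw[forced] (c2) -- node[lb,above left]{$L$} (a);
  \draw[forced] (c2) -- node[lb,right]{$L$} (b);
  \draw[forced] (c2) -- node[lb,above right]{$L$} (c);
  \draw[lone] (a) -- node[lb,below left]{$L+1$} (tt);
  \draw[lone] (b) -- node[lb,right,pos=0.3]{$L+1$} (tt);
  \draw[lone] (c) -- node[lb,below right]{$L+1$} (tt);
\end{tikzpicture}
\caption{The clause vertices. Edges to literals are drawn only for $C_2=\{x_1,\overline{x_2},x_3\}$. The literal vertices are those of Figure~\ref{fig:var}.}
\label{fig:clause}
\end{figure}

The undirected case gives Traveller no useful extra move. The edges entering a vertex $v_i$, $y_i$ or $c_j$ all have the same time, so they have all expired once Traveller arrives by one of them. A literal is entered by one forced edge of its gadget, and otherwise only at time $L$. Hence a first move against the orientation must go from a literal to some $c_j$ at time $L$. Traveller is then stuck, since $c_j$ has no later edge. We may thus assume that Traveller respects the orientation.

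Consequently, unless the game ends earlier, Traveller crosses the variable gadgets in order and visits exactly one literal $\ell_i$ in the $i$-th. They then visit $c_1,\dots,c_j$ for some $j$, and reach a literal of $C_j$ at time $L+1$, when only the edge to $t$ is left.

\medskip\noindent\textbf{If $F$ is true, Traveller wins.}
Traveller takes an open edge to $t$ whenever there is one, waiting for it if necessary, and otherwise plays as follows.
\begin{itemize}
\item If $Q_i=\exists$, they go from $v_i$ to $v_{i+1}$ through the literal $\ell_i$ that the winning strategy of $\exists$ picks after $\ell_1,\dots,\ell_{i-1}$.
\item If $Q_i=\forall$, they go through $y_i$ and $x_i$ if $(v_i,y_i)$ is open, and through $\overline{x_i}$ if not.
\item From $v_{n+1}$, they go to $c_1$ and follow its escape as far as it is open.
\end{itemize}
Suppose that this does not lead to $t$, so that Traveller halts at some $c_j$ with $j\leq m$. Then Blocker has cut the escapes of $\ell_1,\dots,\ell_n$, of every $v_i$ with $i\in U$, and of $c_1$. These are $n+|U|+1=k$ edge-disjoint paths, so no other escape is or will ever be cut. As $C_j$ is not falsified, it contains a literal $\ell\notin\{\ell_1,\dots,\ell_n\}$. Traveller takes the forced edge to $\ell$, and then the escape of $\ell$.

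\medskip\noindent\textbf{If $F$ is false, Blocker wins.}
Let $\sigma$ be a winning strategy of $\forall$, extended arbitrarily to all sequences of earlier picks. On Traveller's first visit to a vertex, Blocker applies the following rules and blocks nothing else.
\begin{itemize}
\item At a literal or at a vertex $y_i$, block the edge to $t$.
\item At $v_i$ with $i\in U$, block $(v_i,y_i)$ if $\sigma$ picks $\overline{x_i}$ after $\ell_1,\dots,\ell_{i-1}$.
\item At $c_j$, block $(c_j,c_{j+1})$ if $C_j$ is falsified or $j=m$.
\end{itemize}
In each case the other end of the edge is still unvisited, so the edge has no status yet. Every edge to $t$ is blocked before Traveller can take it. It only remains to check that the rules never call for more than $k$ blocked edges.

They block at most one edge of each escape, because Traveller cannot reach the part of an escape that lies beyond a blocked edge. Traveller visits at most $n+1$ literals, so the rules call for at most $(n+1)+|U|+1=k+1$ blocked edges. Suppose that equality holds. Then Traveller visits $n+1$ distinct literals, and the escapes of $c_1$ and of all $v_i$ with $i\in U$ are cut.

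Let $i\in U$. If $(v_i,y_i)$ is blocked, then $\sigma$ picked $\overline{x_i}$, and $\ell_i=\overline{x_i}$. If $(y_i,t)$ is blocked, then Traveller went through $y_i$, so $\sigma$ picked $x_i$, and $\ell_i=x_i$. Thus $\ell_1,\dots,\ell_n$ is a play that agrees with $\sigma$, and some clause is falsified. The escape of $c_1$ is therefore cut at the first falsified clause $C_j$. The last literal that Traveller visits then belongs to $C_j\subseteq\{\ell_1,\dots,\ell_n\}$, so only $n$ distinct literals are visited, a contradiction.
\end{proof}

\end{document}
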